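\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\La}{\widetilde{\mathbb Z}^2_+}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\begin{document}

\title[Oriented percolation in a random environment]
{A short proof of oriented percolation\\ in a random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let each horizontal line of the oriented square lattice be bad with
probability $\de$ and good otherwise, and let sites be open with probability
$p_B>0$ on bad lines and $p_G>p_c$ on good lines. Kesten, Sidoravicius and
Vares proved that if $\de$ is small, then in almost every environment the
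origin percolates with positive probability. We give a short proof of this
theorem. A block of fixed width transforms a model whose lines have i.i.d.\
parameters into another such model, and halves a certain moment of the
parameter. The only outside result used is the existence of a positive edge
speed for homogeneous supercritical oriented percolation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $\La=\{(x,y)\in\mathbb Z\times\mathbb Z_+\colon x+y\text{ is even}\}$, and
let $H_i$ be the line formed by its sites at height $i$. A \emph{path} is a
sequence of sites whose steps are $(-1,1)$ or $(1,1)$. The environment is an
i.i.d.\ sequence $\xi=(\xi_i)_{i\ge0}$ of Bernoulli variables of mean $\de$,
and $H_i$ is \emph{bad} if $\xi_i=1$ and \emph{good} if $\xi_i=0$.
Conditionally on $\xi$, the sites are open or closed independently, the
probability of being open being $p_G$ on a good line and $p_B$ on a bad one.
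The cluster $C_0$ consists of the origin and of the sites joined to it by a
path of open sites. We write $p_c$ for the critical probability of the
homogeneous model, in which all lines have the same parameter.

For every $\de>0$ there are arbitrarily long runs of bad lines, and an
infinite path has to cross all of them. Kesten, Sidoravicius and Vares
\cite{KSV} showed that this is possible, however small $p_B$ is, when the bad
lines are rare enough.

\begin{thm}[\cite{KSV}]\label{main}
For every $p_G>p_c$ and $p_B>0$ there is $\de_0=\de_0(p_G,p_B)>0$ such that,
whenever $\de\le\de_0$,
\begin{equation}\label{quenched}
P(C_0\text{ is infinite}\mid\xi)>0\quad\text{for almost every }\xi .
\end{equation}
In particular, $P(C_0\text{ is infinite})>0$.
\end{thm}

The purpose of this article is to give a short proof. The main step concerns
lines with arbitrary i.i.d.\ parameters $p_i$: we show that percolation occurs
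if $E[p_0^{-\al}]\le1.01$, where $\al=10^5$ (Theorem~\ref{iid}). This covers
$p_G$ close to one, and its proof uses no outside result. The last section
reduces a general $p_G>p_c$ to that case.

\medskip

The problem and the present proof are related to several earlier works.

\noindent$\bullet$ Disorder which is constant along lines goes back to McCoy
and Wu \cite{MW}. Bramson, Durrett and Schonmann \cite{BDS} treated defects
parallel to the direction of growth, and Hoffman \cite{H} treated unoriented
percolation with defects in both directions. Theorem~\ref{main} and its
variants are used as tools in \cite{DHKS,Cat,LV}.

\noindent$\bullet$ The proof in \cite{KSV} groups the bad lines into a
hierarchy of clusters, builds forward and reversed renormalized sites at all
scales, and crosses each cluster by following its internal structure. We keep
the terms layer, seed and passable site, with simpler meanings.

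\noindent$\bullet$ The closest work, and the simplest earlier proof that we
know, is that of Hil\'ario, S\'a, Sanchis and Teixeira \cite{HSST}. They use
deterministic intervals of length $L^k$, each labelled by the intensity of its
defect and by the last scale at which defects merged in it. One multi-scale
induction bounds the law of the labels, and a second one bounds the probability
of crossing defects of each intensity at each scale. We share their guiding
principle: nearby defects add up, and an isolated defect is weakened by a fixed
amount at each change of scale. They too reach all $p_G>p_c$ by one
preliminary renormalization.

\noindent$\bullet$ In their work on embeddings of random sequences, Basu and
Sly \cite{BS} describe a block by its probability of success rather than by its
structure, and propagate power-law bounds on that probability. Their blocks
have random lengths and end with a run of good sub-blocks, in a way which keeps
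them independent. We borrow both ideas. The plan of mapping a model repeatedly
to one of the same kind is that of G\'acs \cite{G}, and the exploration of
blocks from seeds is standard since \cite{BG}.

\medskip

The simplification comes from a renormalization which stays within the class
of \emph{independent} site percolation models on $\La$ with i.i.d.\ line
parameters. A renormalized line is described by one number, and neither its
thickness nor the defects inside it need to be remembered. Consequently only
one change of scale has to be examined, and no hierarchy of defects or of sets
of sites is constructed. The geometry reduces to a block with six sites per
line (Lemma~\ref{block}), and the control of the environment to a geometric
series (Lemma~\ref{layers}).

\section{Construction of the renormalized lattice: layers and sites}
\label{construction}

Given a sequence $t=(t_i)_{i\ge0}$ in $[0,\infty)$, let $P^t$ be the law under
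which the sites are independent and those of $H_i$ are open with probability
$e^{-t_i}$. We call $t_i$ the \emph{cost} of $H_i$. The cost of a set of lines
is the sum of their costs.

A site $z$ is \emph{reached} from a set $Q$ if there is a path from $Q$ to $z$
whose sites other than $z$ are open. It is reached \emph{within} a set $S$ if,
in addition, these sites belong to $S$. Thus the set of sites reached on $H_n$
depends only on the lines strictly below $H_n$. Put
\[
\theta_n(t)=P^t(\text{some site of $H_n$ is reached from the origin}).
\]
Then $\theta_1(t)=e^{-t_0}$, and $\theta_n(t)$ decreases to
$\theta(t):=P^t(C_0\text{ is infinite})$.

Throughout we fix
\[
\al=10^5,\qquad \ep=5/\al .
\]
A random sequence $t$ is called \emph{admissible} if it is i.i.d.\ and
\begin{equation}\label{adm}
u:=E\,e^{\al t_0}-1\le\frac1{100}.
\end{equation}

\medskip
\noindent{\bf Step 1: layers.} Divide the lines into consecutive \emph{slabs}
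of $24$ lines, and call a slab \emph{light} if its cost is at most $\ep$. Cut
the lattice just above each light slab. The resulting pieces are the
\emph{layers}. Each consists of some slabs which are not light, possibly none,
followed by one light slab. For $j\ge0$, we denote the lines of the $j$-th
layer by $H_i$, $n_j\le i<n_{j+1}$, and its cost by $T_j$.

\begin{lemma}\label{layers}
If $t$ is admissible, then almost surely all layers are finite. Their costs
$T_j$ are i.i.d., and
\begin{equation}\label{layermoment}
E\,e^{\al T_0}-1\le50u .
\end{equation}
\end{lemma}

\begin{proof}
Let $\si$ be the cost of a slab. By convexity and $1.01^{24}<1.27$,
\[
v:=E\,e^{\al\si}-1=(1+u)^{24}-1\le27u .
\]
On $\{\si>\ep\}$ we have $e^{\al\si}-1\ge(1-e^{-5})e^{\al\si}$, so that
\[
b:=E[e^{\al\si};\,\si>\ep]\le\frac{v}{1-e^{-5}}<0.3 .
\]
In particular a slab is light with positive probability. Since the slabs are
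i.i.d., the layers are finite and i.i.d. Summing over the number of slabs which
precede the first light one gives
\[
E\,e^{\al T_0}=\sum_{n\ge0}b^n(1+v-b)=1+\frac v{1-b}\le1+50u .\qedhere
\]
\end{proof}

\medskip
\noindent{\bf Step 2: sites.} This step will be used a second time in
Section~\ref{extension}, so we allow layers delimited by any even integers
$0=n_0<n_1<\cdots$. Their costs are still denoted by $T_j$. Choose an even
integer $w$ with $2\le w<n_1$, and a number $r\in(0,w]$. For $(k,j)\in\La$ let
\begin{align*}
S_{k,j}&=\bigl([kw-w,\,kw+w)\times[n_j,n_{j+1})\bigr)\cap\La,\\
F_{k,j}&=\bigl([kw-r,\,kw+r)\times\{n_j\}\bigr)\cap\La .
\end{align*}
The \emph{blocks} $S_{k,j}$ are the sites of the renormalized lattice, and
$F_{k,j}$ is the \emph{entrance} of $S_{k,j}$. The blocks are disjoint and are
laid like bricks in a wall. Each has $w$ sites on every line of its layer.

Two sites $(x,y)$ and $(x',y')$ of a block are joined by a path in that block
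whenever
\begin{equation}\label{cone}
|x'-x|\le y'-y .
\end{equation}
Indeed, one can move straight to the abscissa $x'$ and then zigzag.

\section{Passable sites}\label{passable}

Fix an integer $K\ge1$, not larger than the number of sites in an entrance.

\begin{defin}
A \emph{seed} of $S_{k,j}$ is a set $Q$ of $K$ sites of $F_{k,j}$. The block
$S_{k,j}$ is \emph{passable from $Q$} if each of $F_{k-1,j+1}$ and
$F_{k+1,j+1}$ contains at least $K$ sites reached from $Q$ within $S_{k,j}$.
\end{defin}

Passability from $Q$ is an increasing event which depends only on the sites of
the block. In the next two lemmas the costs, and hence the layers, are fixed.

\begin{lemma}\label{compare}
Let $t$ and $t'$ be sequences of costs such that, for every block $S_{k,j}$ and
each of its seeds $Q$,
\begin{equation}\label{hyp}
P^t(S_{k,j}\text{ is passable from }Q)\ge e^{-t'_j}.
\end{equation}
Then $\theta_{m+1}(t)\ge e^{-wT_0}\,\theta_m(t')$ for all $m\ge1$.
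\end{lemma}

\begin{proof}
For $j\ge1$, let $A_j$ be the set of $k$ such that $(k,j)\in\La$ and at least
$K$ sites of $F_{k,j}$ are reached from the origin. Condition on the event that
$S_{0,0}$ is entirely open, which has probability $e^{-wT_0}$. By \eqref{cone}
and $n_1>w$, the origin then reaches the whole top line of $S_{0,0}$. By
\eqref{hyp}, each of $F_{\pm1,1}$ has at least $K$ sites which are one step
from that top line. Hence $A_1\supset\{-1,1\}$.

Now let $j\ge1$ and reveal the lines below $H_{n_j}$. This determines $A_j$,
and for each $k\in A_j$ we can select a seed of $S_{k,j}$ made of reached sites.
These blocks are disjoint and have not been inspected. They are therefore
passable from the selected seeds independently, each with conditional
probability at least $e^{-t'_j}$. If $S_{k,j}$ is passable, then $k-1$ and
$k+1$ belong to $A_{j+1}$.

Under $P^{t'}$, let $A'_j$ be the set of $k$ such that $(k,j)$ is reached from
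the origin. Then $A'_1\subset\{-1,1\}$, and $A'_{j+1}$ is obtained by letting
each $k\in A'_j$ contribute $k-1$ and $k+1$ with probability $e^{-t'_j}$,
independently. By induction on $j$, the two processes can be coupled so that
$A'_j\subset A_j$ for all $j\ge1$. So $A_m$ is nonempty with conditional
probability at least $\theta_m(t')$. In that case the origin reaches $H_{n_m}$,
and $n_m\ge m+1$.
\end{proof}

Until the end of Section~\ref{conclusion} we use the layers of Step 1, assumed
finite, and we take
\[
w=r=6,\qquad K=2,\qquad g(T)=\max\{T/100,\;T-\ep\}.
\]

\begin{lemma}\label{block}
With these choices, \eqref{hyp} holds for $t'_j=g(T_j)$.
\end{lemma}

\begin{proof}
Write $T=T_j$, and translate the block so that it occupies $-6\le x<6$. It is
the disjoint union of six \emph{columns}, given by $x\in\{2c,2c+1\}$ for
$-3\le c\le2$. Each column is a zigzag path with one site on every line of the
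layer, and one more step takes it to its \emph{exit} $(2c,n_{j+1})$. Each of
the two entrances above the block contains three of the six exits. The two
sites of the seed $Q$ lie in different columns.

The block is passable from $Q$ if the following three conditions hold:
\begin{itemize}
\item[(a)] one of the two columns starting in $Q$ is entirely open;
\item[(b)] the block is entirely open on some $12$ consecutive lines;
\item[(c)] above these lines, the block has at most one closed site.
\end{itemize}
Indeed, by (a) a site on the lowest of the $12$ lines is reached. By (b) and
\eqref{cone}, so are all six sites on the highest of them. By (c), at least
five exits are then reached along their columns, and so at least two in each
entrance.

\smallskip
\noindent\emph{Case $T\le1/1800$.} The block has at least $24$ lines, so
(a)--(c) hold if it contains at most one closed site. Using
$\log(1+x)\ge x-x^2/2$ for $x\ge0$, we see that this has probability
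\[
e^{-6T}\Bigl(1+6\sum_{n_j\le i<n_{j+1}}(e^{t_i}-1)\Bigr)
\ge e^{-6T}(1+6T)\ge e^{-18T^2}\ge e^{-T/100}.
\]

\noindent\emph{Case $T>1/1800$.} The last slab of the layer is light. With
probability at least $e^{-6\ep}$ the block is entirely open in that slab, and
then (b) and (c) hold. Given this event, the two columns starting in $Q$ are
open independently, each with probability at least $e^{-T}$. Thus (a)--(c) hold
with probability at least
\[
e^{-6\ep}\bigl(1-(1-e^{-T})^2\bigr)=e^{-6\ep-T}(2-e^{-T})\ge e^{-(T-\ep)},
\]
because $2-e^{-1/1800}>1.0005>e^{7\ep}$.
\end{proof}

\noindent{\bf Remark.} The expression $1-(1-e^{-T})^2$ is the rule for two
chains in parallel, familiar from the Migdal--Kadanoff approximation \cite{K}.
The light slab turns it into a true bound. A single path crosses the costly
part of the layer, and it branches only where branching is cheap. This is why
$T$ has coefficient one in $T-\ep$, which will allow us to keep the same
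exponent $\al$ after renormalizing.

\medskip

We can now state the main estimate.

\begin{thm}\label{iid}
If $t$ is admissible and $u$ is as in \eqref{adm}, then
$E[-\log\theta(t)]\le u$. In particular, $\theta(t)>0$ almost surely.
\end{thm}

\section{Proof of Theorem \ref{iid}}\label{conclusion}

We first note that
\begin{equation}\label{contract}
e^{\al g(T)}-1\le\frac1{100}\,(e^{\al T}-1)\qquad\text{for all }T\ge0 .
\end{equation}
When $g(T)=T/100$, this is the convexity of the exponential. When $g(T)=T-\ep$,
the left side is $e^{-5}e^{\al T}-1\le e^{-5}(e^{\al T}-1)$, and
$e^{-5}<1/100$.

Let $t$ be admissible and put $t'_j=g(T_j)$. By Lemma~\ref{layers} and
\eqref{contract}, the sequence $t'$ is i.i.d.\ and
\begin{equation}\label{half}
E\,e^{\al t'_0}-1\le u/2 .
\end{equation}
So $t'$ is admissible as well.

We show by induction on $m\ge1$ that
\begin{equation}\label{induction}
E[-\log\theta_m(t)]\le E\,e^{\al t_0}-1\qquad\text{for every admissible }t .
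\end{equation}
For $m=1$ the left side is $Et_0\le u/\al$. Suppose that \eqref{induction}
holds for some $m$. Lemmas~\ref{compare} and \ref{block}, applied to each
realization of $t$, give
\[
-\log\theta_{m+1}(t)\le6T_0-\log\theta_m(t')\quad\text{almost surely}.
\]
By \eqref{layermoment} we have $ET_0\le50u/\al$. Applying the induction
hypothesis to $t'$ and using \eqref{half}, we get
\[
E[-\log\theta_{m+1}(t)]\le\frac{300u}{\al}+\frac u2\le u .
\]
This proves \eqref{induction}. The theorem follows by monotone convergence as
$m\to\infty$.\qed

\section{Extension to all supercritical $p_G$}\label{extension}

It remains to find blocks which are passable with high probability when they
contain no bad line. This concerns only the homogeneous law $P_p$ with $p>p_c$,
and the argument is a version of Durrett's construction with crossing
parallelograms \cite[Section~9]{D}.

Let $R_n$ be the largest abscissa of a site of $H_n$ reached from
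$\{(x,0)\in H_0\colon x\le0\}$. We use the following classical fact. For every
$p>p_c$ there is a constant $s=s(p)\in(0,1]$, the edge speed, such that
\begin{equation}\label{speed}
R_n/n\longrightarrow s\qquad P_p\text{-almost surely}.
\end{equation}
See \cite[Section~3]{D}, which is written for bond percolation, and
\cite[Theorem~1 and Section~5.1]{HS} for site percolation. Whether the
endpoints of a path are required to be open does not affect \eqref{speed}.

We write $\la(y)$ for the abscissa of a path $\la$ at height $y$.

\begin{lemma}\label{straight}
Let $p>p_c$, and let $\la_h$ be a path by which $(R_h,h)$ is reached from the
above half-line, chosen by any fixed rule. Then, as $h\to\infty$,
\[
\frac1h\max_{0\le y\le h}|\la_h(y)-sy|\longrightarrow0
\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
Since paths are $1$-Lipschitz, it suffices to consider $y=\lfloor\tau h\rfloor$
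for a fixed $\tau\in(0,1)$. Let $\zeta>0$. By \eqref{speed} and translation
invariance, the following hold with probability tending to one:
$R_y\le sy+\zeta h$; $R_h>sh-\zeta h/2$; and no site of $H_h$ with abscissa
larger than $sh-\zeta h/2$ is reached from
$\{(x,y)\in H_y\colon x\le sy-\zeta h\}$. The first property gives
$\la_h(y)\le sy+\zeta h$. The other two give $\la_h(y)>sy-\zeta h$.
\end{proof}

\begin{lemma}\label{homog}
Let $p>p_c$ and $\be\in(0,1)$. There exist $K$ and even integers $h>w$ such
that, with $r=w/2$ and $n_j=jh$, every block has seeds and is passable from any
given one of them with $P_p$-probability at least $1-\be$.
\end{lemma}

\begin{proof}
By translation invariance we need only consider $S_{0,0}$.

\smallskip
\noindent\emph{Choice of $K$.} Write $\theta_n$ and $\theta>0$ for the
probabilities of Section~\ref{construction} under $P_p$. Take $m$ with
$(1-\theta)^m\le\be/4$, then $n$ with $m(\theta_n-\theta)\le\be/4$, and put
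$K=mn$. Any set $Q$ of $K$ sites of $H_0$ contains $m$ sites at mutual distance
at least $2n$. These reach $H_n$ independently. Each of them has probability
$\theta_n-\theta$ of reaching $H_n$ without starting an infinite open path.
Hence
\begin{equation}\label{survive}
P_p(\text{no infinite open path starts in }Q)
\le(1-\theta_n)^m+m(\theta_n-\theta)\le\frac\be2 .
\end{equation}

\noindent\emph{Choice of $w$ and $h$.} For even $w$, let $h$ be the least even
integer with $sh\ge3w/2$. Then $h>w$, and $sh/w\to3/2$ as $w\to\infty$. Fix
$-1<c_1<\dots<c_K<-1/2$. Horizontal translates of Lemma~\ref{straight} provide
paths $\la^1,\dots,\la^K$ from $H_0$ to $H_h$, open except possibly at their
last sites, such that $\max_y|\la^i(y)-c_iw-sy|/w\to0$ in probability. So, with
probability tending to one,
\begin{itemize}
\item[(i)] the paths $\la^i$ stay in $\{|x|<w\}$, start in $\{x<-w/2\}$, and
end at $K$ distinct sites of $\{x>w/2\}$.
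\end{itemize}
By reflection, with probability tending to one there are also paths
$\rho^1,\dots,\rho^K$ from $H_0$ to $H_h$, open in the same sense, such that
\begin{itemize}
\item[(ii)] the paths $\rho^i$ stay in $\{|x|<w\}$, start in $\{x>w/2\}$, and
end at $K$ distinct sites of $\{x<-w/2\}$.
\end{itemize}
The final sites in (i) lie in $F_{1,1}$, and those in (ii) lie in $F_{-1,1}$.
Fix $w\ge2K$ so large that (i) and (ii) hold together with probability at least
$1-\be/2$. An entrance has $w/2\ge K$ sites, so seeds exist.

\smallskip
\noindent\emph{Passability.} Let $Q$ be a seed of $S_{0,0}$. By
\eqref{survive}, with probability at least $1-\be$ both (i) and (ii) hold and
an infinite open path $\pi$ starts in $Q$. Assume this, and fix $i$. The
difference between the abscissae of two paths is even and changes by at most
two at each step, so two paths cannot exchange their order without meeting.
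Now
\[
\la^i(0)<\pi(0)<\rho^i(0),\qquad \la^i(h)>\rho^i(h).
\]
Therefore $\la^i$ and $\rho^i$ first meet at some height $y_1<h$, and $\pi$
first meets one of them at a height $y_0\le y_1$. Up to height $y_0$ the path
$\pi$ lies between them, and so in $S_{0,0}$. Follow $\pi$ up to $y_0$, then
the path it has met up to $y_1$, and then either $\la^i$ or $\rho^i$. This
shows that the final sites of both $\la^i$ and $\rho^i$ are reached from $Q$
within $S_{0,0}$. As $i$ was arbitrary, $S_{0,0}$ is passable from $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\be$ by $(1-\be)^{-\al}=1+1/200$, and take the layers and blocks of
Lemma~\ref{homog} for $p=p_G$. Let $t_i=-\log p_G$ if $H_i$ is good and
$t_i=-\log p_B$ if it is bad, so that $P^t=P(\,\cdot\mid\xi)$. Put
$q=\min\{p_G,p_B\}>0$ and define $t'$ by
\[
e^{-t'_j}=
\begin{cases}
1-\be&\text{if the $j$-th layer contains no bad line},\\
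q^{wh}&\text{otherwise}.
\end{cases}
\]
Then \eqref{hyp} holds. In the first case this is Lemma~\ref{homog}. In the
second, all $wh$ sites of the block are open with probability at least
$q^{wh}$. The block is then passable from any seed, since this event is
increasing and, by Lemma~\ref{homog}, nonempty.

The $t'_j$ are i.i.d., and for $\de\le\de_0:=q^{\al wh}/(200h)$ we have
\[
E\,e^{\al t'_0}\le(1-\be)^{-\al}+h\de\,q^{-\al wh}\le1+\frac1{100}.
\]
So $t'$ is admissible, and $\theta(t')>0$ almost surely by Theorem~\ref{iid}.
Letting $m\to\infty$ in Lemma~\ref{compare}, we obtain
\[
P(C_0\text{ is infinite}\mid\xi)=\theta(t)\ge q^{wh}\,\theta(t')>0
\]
for almost every $\xi$, which is \eqref{quenched}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cat} E. Archer, I. Hartarsky, B. Kolesnik, S. Olesker-Taylor,
B. Schapira and D. Valesin, Catalan percolation, arXiv:2404.19583.

\bibitem{BS} R. Basu and A. Sly, Lipschitz embeddings of random sequences,
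\emph{Probab. Theory Related Fields} {\bf 159} (2014), 721--775.

\bibitem{BG} C. Bezuidenhout and G. Grimmett, The critical contact process dies
out, \emph{Ann. Probab.} {\bf 18} (1990), 1462--1482.

\bibitem{BDS} M. Bramson, R. Durrett and R. H. Schonmann, The contact process
in a random environment, \emph{Ann. Probab.} {\bf 19} (1991), 960--983.

\bibitem{DHKS} H. Duminil-Copin, M. R. Hil\'ario, G. Kozma and V. Sidoravicius,
Brochette percolation, \emph{Israel J. Math.} {\bf 225} (2018), 479--501.

\bibitem{D} R. Durrett, Oriented percolation in two dimensions,
\emph{Ann. Probab.} {\bf 12} (1984), 999--1040.

\bibitem{G} P. G\'acs, Clairvoyant scheduling of random walks,
\emph{Random Structures Algorithms} {\bf 39} (2011), 413--485.

\bibitem{HS} I. Hartarsky and R. Szab\'o, Generalised oriented site
percolation, \emph{Markov Process. Related Fields} {\bf 28} (2022);
arXiv:2103.15621.

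\bibitem{HSST} M. R. Hil\'ario, M. S\'a, R. Sanchis and A. Teixeira, A new
proof for percolation phase transition on stretched lattices,
arXiv:2311.14644.

\bibitem{H} C. Hoffman, Phase transition in dependent percolation,
\emph{Comm. Math. Phys.} {\bf 254} (2005), 1--22.

\bibitem{K} L. P. Kadanoff, Notes on Migdal's recursion formulas,
\emph{Ann. Physics} {\bf 100} (1976), 359--394.

\bibitem{KSV} H. Kesten, V. Sidoravicius and M. E. Vares, Oriented percolation
in a random environment, \emph{Electron. J. Probab.} {\bf 27} (2022), no.~82,
1--49; arXiv:1207.3168.

\bibitem{LV} L. Leproult and M. E. Vares, Critical oriented percolation
enhanced along random supercritical horizontal lines, arXiv:2610.18312.

\bibitem{MW} B. M. McCoy and T. T. Wu, Theory of a two-dimensional Ising model
with random impurities. I. Thermodynamics, \emph{Phys. Rev.} {\bf 176} (1968),
631--643.

\end{thebibliography}

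\end{document}
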